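\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{subproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\mac}{\mathcal}
\newcommand{\erh}{Erd\H{o}s--Hajnal}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\title{Random samples, pure blockades and bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen, Scott and Seymour that graphs of bounded VC-dimension have cliques or stable sets of polynomial size, and of its polynomial R\"odl form. For an $n$-vertex graph of VC-dimension at most $d$, the clique or stable set found has at least $n^{1/(2\cdot16^d d!)}$ vertices.

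The proof needs neither a regularity lemma nor iterative sparsification, and the only result it quotes is the Sauer--Shelah lemma. One random sample, of a suitably chosen size, yields a wide pure blockade whose pattern has smaller dimension, and induction does the rest.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, $\abs G$ is the number of vertices of $G$, and $N(v)$ is the set of neighbours of a vertex $v$. A set of vertices is \emph{homogeneous} if it is a clique or a stable set. The \erh{} conjecture~\cite{EH} predicts that, for each graph $H$, the graphs $G$ with no induced copy of $H$ have homogeneous sets of size at least $\abs G^c$, where $c>0$ depends only on $H$.

A family $\mac F$ of sets \emph{shatters} a set $X$ if every subset of $X$ has the form $F\cap X$ with $F\in\mac F$. The \emph{VC-dimension} of a graph $G$ is the maximum size of a set shattered by $\{N(v):v\in V(G)\}$. Fox, Pach and Suk~\cite{FPS} showed that $n$-vertex graphs of bounded VC-dimension have homogeneous sets of size $2^{(\log n)^{1-o(1)}}$, and conjectured a polynomial bound. Nguyen, Scott and Seymour~\cite{NSS} proved their conjecture. The purpose of this paper is to give a simpler proof, in the following explicit form.

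\begin{theorem}\label{thm:eh}
Let $d\ge1$ be an integer. Every graph $G$ of VC-dimension at most $d$ has a homogeneous set of size at least $\abs G^{1/(2\cdot16^d d!)}$.
\end{theorem}

The exponent obtained in~\cite{NSS} is $2^{-2^{O(d)}}$. Sun, Wang and Zeng~\cite{SWZ} recently improved this to $(Kd)^{-d}$ for an absolute constant $K$, and Theorem~\ref{thm:eh} recovers their bound with $K=32$. Applications to NIP structures, hypergraphs and tournaments can be found in~\cite{NSS}.

The main result of~\cite{NSS} is a density version of this theorem. Call a graph $G$ \emph{$\eps$-sparse} if no vertex has more than $\eps\abs G$ neighbours, and \emph{$\eps$-restricted} if $G$ or its complement is $\eps$-sparse. R\"odl~\cite{Rodl} proved that graphs with a forbidden induced subgraph have $\eps$-restricted induced subgraphs of linear size, and Fox and Sudakov~\cite{FS} conjectured that the constant of proportionality is polynomial in $\eps$. For bounded VC-dimension this \emph{polynomial R\"odl property} reads as follows, and we prove it too.

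\begin{theorem}\label{thm:rodl}
For every integer $d\ge1$ there exists $C>0$ with the following property. If $\eps\in(0,\frac12)$ and $G$ has VC-dimension at most $d$, then some $\eps$-restricted induced subgraph of $G$ has at least $\eps^C\abs G$ vertices.
\end{theorem}

The proofs in~\cite{NSS} and~\cite{SWZ} have a common outline. The ultra-strong regularity lemma~\cite{LS,FPS} provides blocks of vertices, every two of which are nearly complete or nearly anticomplete. In a sparse graph, these lead either to a much more restricted subgraph or to an anticomplete pair, and such pairs are assembled one at a time into an anticomplete blockade. Iterative sparsification, started from a R\"odl-type theorem, then carries this alternative through a sequence of densities.

We use none of these steps. Instead we sort the vertices by their neighbours in a random set, pick some of the resulting cells at random, and delete from each chosen cell the vertices that are mixed on another. If the sample sizes are right, the blocks that remain are large and pairwise \emph{exactly} complete or anticomplete, and many of them form a pattern of smaller dimension. This is Theorem~\ref{thm:blockade}, and Theorem~\ref{thm:eh} follows from it in a few lines.

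Several ingredients are borrowed. The key observation that the blocks on which one vertex is mixed form a simpler pattern is due to Nguyen, Scott and Seymour~\cite{NSS}. Sun, Wang and Zeng~\cite[Section~2]{SWZ} expressed it as a drop in external VC-dimension; we use their induction parameter, and Lemma~\ref{lem:drop} is an exact version of their lemma. Leaving one point out of a random sample is a familiar device in VC theory~\cite{HLW,Haussler}. Building cographs from blockades is standard~\cite{EH,CSSS,NSS}. Finally, the passage from Theorem~\ref{thm:eh} to Theorem~\ref{thm:rodl} is an argument of Buci\'c, Fox and Pham~\cite{BFP}, included in Section~\ref{sec:rodl} to keep the paper self-contained. What is new here is Theorem~\ref{thm:blockade} and its proof by sampling.

\section{External shattering, cells and pure blockades}\label{sec:cells}

A set $X\subseteq V(G)$ is \emph{externally shattered} in $G$ if it is shattered by $\{N(v):v\in V(G)\setminus X\}$. As in~\cite{SWZ}, for an integer $d\ge0$ let $\mac C_d$ be the class of graphs with no externally shattered set of size $d+1$. This class is closed under taking induced subgraphs and contains all graphs of VC-dimension at most $d$, and $\mac C_0\subseteq\mac C_1\subseteq\cdots$. A graph is in $\mac C_0$ when each vertex is adjacent to all or none of the others; so $\mac C_0$ consists of the complete graphs and the edgeless graphs.

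Let $B\subseteq V(G)$. A vertex $w\notin B$ is \emph{mixed} on $B$ if it is adjacent to some but not all vertices of $B$. We say that $w$ is \emph{pure} to $B$ if $w\notin B$ and $w$ is not mixed on $B$. A \emph{pure blockade} of \emph{length} $k$ is a sequence $(B_1,\ldots,B_k)$ of disjoint nonempty subsets of $V(G)$, its \emph{blocks}, such that for $i\ne j$ either all or none of the possible edges between $B_i$ and $B_j$ are present. Equivalently, every vertex of a block is pure to every other block. The \emph{width} is the minimum size of a block. The \emph{pattern} is the graph induced by taking one vertex from each block; up to isomorphism it does not depend on the vertices taken.

Our blocks will be subsets of cells, defined as follows. For $T\subseteq V(G)$, partition $V(G)\setminus T$ into \emph{$T$-cells}, two vertices being in the same cell if they have the same neighbours in $T$. For $z\notin T$, let $A_T(z)$ be the $T$-cell containing $z$. To count cells we use the Sauer--Shelah lemma~\cite{Sauer,Shelah}:

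\begin{lemma}\label{lem:sauer}
If a family of subsets of a $t$-element set shatters no set of size $d+1$, then it has at most $\sum_{i=0}^d\binom ti\le(t+1)^d$ members.
\end{lemma}

Applied to $\{N(v)\cap T:v\in V(G)\setminus T\}$, this shows that a graph in $\mac C_d$ has at most $(\abs T+1)^d$ different $T$-cells. We also need to know how often a vertex fails to be pure to a cell.

\begin{lemma}\label{lem:drop}
Let $d\ge1$ and $G\in\mac C_d$, and let $S\subseteq V(G)$ and $w\in V(G)\setminus S$. Then the set of all $z\in S$ such that $w$ is not pure to $A_{S\setminus\{z\}}(z)$ is the union of two sets, each inducing a graph in $\mac C_{d-1}$.
\end{lemma}

\begin{proof}
Write $A_z:=A_{S\setminus\{z\}}(z)$. The set in question is $I\cup J$, where
\[I:=\{z\in S:w\in A_z\}\qquad\text{and}\qquad J:=\{z\in S:w\notin A_z\text{ and $w$ is mixed on }A_z\}.\]
For distinct $z,z'\in I$, the three pairs $wz$, $zz'$, $wz'$ are all edges or all nonedges, since $w\in A_{z'}$ and $w\in A_z$. Hence $w$ is adjacent to all or none of $I$, and $I$ is correspondingly a clique or a stable set. So $G[I]\in\mac C_0\subseteq\mac C_{d-1}$.

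Suppose that some $X\subseteq J$ of size $d$ is externally shattered in $G[J]$. Given $Y\subseteq X$, choose $z\in J\setminus X$ with $N(z)\cap X=Y$. Since $X\subseteq S\setminus\{z\}$, every $v\in A_z$ lies outside $X$ and satisfies $N(v)\cap X=Y$. Moreover, $A_z$ does not contain $w$, but contains both a neighbour and a nonneighbour of $w$. So both $Y$ and $Y\cup\{w\}$ occur as $N(v)\cap(X\cup\{w\})$ with $v\notin X\cup\{w\}$. As $Y$ was arbitrary, $X\cup\{w\}$ is externally shattered in $G$, contrary to $G\in\mac C_d$. Therefore $G[J]\in\mac C_{d-1}$.
\end{proof}

\section{Random sampling}\label{sec:sampling}

In this section we prove Theorem~\ref{thm:eh}. Ask whether a typical set of $m$ vertices has $\sqrt m$ vertices inducing a graph in $\mac C_{d-1}$. If it does, then a random sample of size $m$ supplies the pattern we want. If it does not, then by Lemma~\ref{lem:drop} a typical vertex is pure to a typical cell of such a sample. We obtain both benefits by taking the last size at which the answer is yes for the pattern, and a somewhat larger size for the cells.

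\begin{theorem}\label{thm:blockade}
Let $d\ge1$, and let $G\in\mac C_d$ have $n\ge2$ vertices. Then for some integer $k\ge2$, $G$ has a pure blockade of length $k$ and width at least $n/k^{16d}$ whose pattern is in $\mac C_{d-1}$.
\end{theorem}

\begin{proof}
If $n\le3$ then two singleton blocks will do, so assume $n\ge4$. For $S\subseteq V(G)$, let $g(S)$ be the largest size of a subset of $S$ inducing a graph in $\mac C_{d-1}$. For $m\le n$, let $f(m)$ be the average of $g(S)$ over all $m$-element sets $S\subseteq V(G)$. Choose the largest integer $k$ such that
\[k^2\le n\qquad\text{and}\qquad f(k^2)\ge k.\]
Any two vertices induce a graph in $\mac C_0$, so $f(4)\ge2$ and $k\ge2$. Some $k$ vertices induce a graph in $\mac C_{d-1}$, and if $n\le k^{16d}$ we take them as singleton blocks. So assume $n>k^{16d}$, and put
\[m:=k^2,\qquad M:=k^{12},\qquad s:=n/k^{16d}.\]
Then $M+m\le n/2$, and $f(M)<k^6$ by the maximality of $k$.

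Choose a set $T$ of $M-1$ vertices, and distinct vertices $z_1,\ldots,z_m\notin T$, uniformly at random. For $1\le i\le m$, define
\[A_i:=A_T(z_i),\qquad W_i:=\{v\in V(G):v\text{ is pure to $A_j$ for all }j\ne i\},\qquad B_i:=A_i\cap W_i.\]
For $i\ne j$, each vertex of $B_i$ is pure to $A_j$, and hence to $B_j$. Thus the nonempty sets among $B_1,\ldots,B_m$ form a pure blockade. Call $i$ \emph{bad} if $z_i\notin W_i$ or $\abs{B_i}<s$.

\begin{claim}\label{claim:bad}
Each index $i$ is bad with probability less than $1/m$.
\end{claim}

\begin{subproof}
Let $j\ne i$ and $S:=T\cup\{z_j\}$, so that $A_j=A_{S\setminus\{z_j\}}(z_j)$. Conditional on $S$ and $z_i$, the vertex $z_j$ is uniform in $S$. By Lemma~\ref{lem:drop} with $w=z_i$, the conditional probability that $z_i$ is not pure to $A_j$ is at most $2g(S)/M$. Since $S$ is a uniformly random $M$-element set, averaging over $S$ and $z_i$ and summing over $j$ gives
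\[\mathbb P(z_i\notin W_i)\le m\cdot\frac{2f(M)}M<2k^{-4}.\]

Next, condition on $T$ and on all $z_j$ with $j\ne i$. This determines $W_i$ and the $T$-cells, and $z_i$ is uniform on a set of at least $n/2$ vertices. By Lemma~\ref{lem:sauer}, the $T$-cells divide $W_i\setminus T$ into at most $M^d$ pieces, so at most $M^ds$ vertices lie in pieces of size less than $s$. If $z_i\in W_i$, then $B_i$ is the piece containing $z_i$. Hence
\[\mathbb P\bigl(z_i\in W_i\text{ and }\abs{B_i}<s\bigr)\le\frac{M^ds}{n/2}=2k^{-4d}\le2k^{-4}.\]
Altogether, $i$ is bad with probability less than $4k^{-4}\le k^{-2}=1/m$.
\end{subproof}

Let $b$ be the number of bad indices, and let $Z:=\{z_1,\ldots,z_m\}$. Since $Z$ is a uniformly random $m$-element set, Claim~\ref{claim:bad} gives
\[\mathbb E\bigl[g(Z)-b\bigr]>f(m)-1\ge k-1.\]
So in some outcome the integer $g(Z)-b$ is at least $k$. In that outcome there is a set $I$ of $k$ indices, none of them bad, such that $G[\{z_i:i\in I\}]\in\mac C_{d-1}$. For each $i\in I$ we have $z_i\in B_i$ and $\abs{B_i}\ge s$. Thus $(B_i:i\in I)$ is a pure blockade of length $k$ and width at least $s$, and its pattern is $G[\{z_i:i\in I\}]$.
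\end{proof}

It remains to apply induction to the pattern and inside the blocks. A \emph{cograph} is a graph that can be built from single vertices by repeatedly taking disjoint unions and complete joins. By this definition, substituting cographs for the vertices of a cograph gives a cograph. Also, $\alpha(F)\omega(F)\ge\abs F$ for every cograph $F$, where $\alpha$ and $\omega$ are the stability and clique numbers: under either operation, one of them adds and the other takes the maximum. So $F$ has a homogeneous set of size at least $\abs F^{1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:eh}]
Let $a_d:=16^dd!$, so that $a_0=1$ and $a_d=16d\,a_{d-1}$. It suffices to show that every graph $G\in\mac C_d$ with $n\ge1$ vertices has an induced cograph with at least $n^{1/a_d}$ vertices. We use induction on $d$, and for fixed $d$ on $n$. If $d=0$ or $n=1$, then $G$ is itself a cograph.

Otherwise, take the blockade given by Theorem~\ref{thm:blockade}. Its pattern is in $\mac C_{d-1}$, and so has an induced cograph $F$ with $\abs F\ge k^{1/a_{d-1}}=k^{16d/a_d}$. Each block has fewer than $n$ vertices, and so contains an induced cograph with at least $(n/k^{16d})^{1/a_d}$ vertices. Take one such cograph from each block that corresponds to a vertex of $F$. Since the blockade is pure, their union induces a cograph in $G$, and it has at least
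\[k^{16d/a_d}\,(n/k^{16d})^{1/a_d}=n^{1/a_d}\]
vertices.
\end{proof}

\section{The polynomial R\"odl property}\label{sec:rodl}

We now deduce Theorem~\ref{thm:rodl}, following Buci\'c, Fox and Pham~\cite{BFP}. Theorem~\ref{thm:eh} forces a graph of bounded VC-dimension to have many small homogeneous sets, whereas a graph with no large restricted induced subgraph has few. The second assertion is a form of the Kleitman--Winston bound~\cite{KW}.

\begin{lemma}\label{lem:count}
Let $\eps\in(0,1)$ and $s>0$, and let $G$ be an $n$-vertex graph in which no induced subgraph with more than $s$ vertices is $\eps$-sparse. Let $0\le\ell\le r$ be integers. If $U\subseteq V(G)$ and $(1-\eps)^\ell\abs U\le s$, then $U$ includes at most $n^\ell s^{r-\ell}$ stable sets of size $r$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=0$ then $\abs U\le s$ and the bound is clear. For $\ell\ge1$, list $U$ as $u_1,u_2,\ldots$ so that each $u_i$ has maximum degree in the subgraph induced on $U_i:=\{u_i,u_{i+1},\ldots\}$. Let $U_i'$ be the set of nonneighbours of $u_i$ in $U_{i+1}$. Either $\abs{U_i}\le s$, or $u_i$ has more than $\eps\abs{U_i}$ neighbours in $U_i$; in both cases $(1-\eps)^{\ell-1}\abs{U_i'}\le s$. A stable $r$-element subset of $U$ consists of its first vertex $u_i$ and a stable $(r-1)$-element subset of $U_i'$. There are at most $n$ choices for the former, and by induction at most $n^{\ell-1}s^{r-\ell}$ for the latter.
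\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rodl}]
Let $a:=2\cdot16^dd!$; we show that $C:=3a(7+2\log_2a)$ works. Put
\[\ell:=\ceil{(3a/\eps)^2},\qquad m:=(2\ell)^a,\qquad\delta:=m^{-3}.\]
Since $\eps<\frac12$, we have $2\ell\le20a^2\eps^{-2}\le\eps^{-7-2\log_2a}$, and so $\delta\ge\eps^C$. Since $\ell\ge9$, we have $\sqrt\ell\ge\ln(2\ell)$, and so
\[(1-\eps)^\ell\le e^{-\eps\ell}\le e^{-3a\sqrt\ell}\le(2\ell)^{-3a}=\delta.\]

Let $n:=\abs G\ge1$, and suppose that no $\eps$-restricted induced subgraph of $G$ has at least $\delta n$ vertices. A single vertex is $\eps$-restricted, so $\delta n>1$ and $n>m$. Apply Lemma~\ref{lem:count} to $G$ and to its complement, with $U=V(G)$, $s=\delta n$ and $r=2\ell$. It shows that $G$ has at most $2\delta^\ell n^{2\ell}$ homogeneous sets of size $2\ell$. Each lies in a uniformly random $m$-element subset of $V(G)$ with probability at most $(m/n)^{2\ell}$. So the expected number of them in that subset is at most
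\[2\delta^\ell m^{2\ell}=2m^{-\ell}<1.\]
But every $m$ vertices induce a graph of VC-dimension at most $d$, and so by Theorem~\ref{thm:eh} include a homogeneous set of size $m^{1/a}=2\ell$. This contradiction completes the proof.
\end{proof}

\end{document}
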